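\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The minimum non-locality required by holography in a closed vacuum-dominated universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holographic principle limits the number of qubits in any ball inside the horizon of a closed vacuum-dominated Friedmann universe. This paper proves that the limit forces instantaneous influences of a definite size. Let $p$ be the probability, in the maximally mixed state, that an operation on a $q$-valued local degree of freedom changes a measurement at distance $r$. Then $\langle r^2p\rangle\ge\delta^2\ln q/4\pi$, where $\delta$ is the Planck length and the brackets denote an explicit average over pairs of points. No model for the local operators is assumed. The inverse-square tail cannot be confined to separations much below $10^{-13}$ cm. A Majorana field that solves the Helmholtz equation on the three-sphere, and is fixed by its data on the horizon, attains the bound for $q=2$ asymptotically in all large balls at once. Both the power of $r$ and the coefficient are therefore optimal.
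\end{abstract}

\maketitle

A local quantum theory has independent degrees of freedom throughout a volume, but the holographic principle allows only as many as fit on the boundary. Mongan~\cite{mongan} suggested that holography is a source of non-locality in a closed vacuum-dominated universe. He treated wavefunctions on the horizon as boundary conditions for the Helmholtz equation on the three-sphere, so that a local event has instantaneous effects elsewhere. His proposal gives no size for those effects and does not show that they are necessary. This paper proves that they are necessary, finds their minimum size as a function of distance, and shows that a Helmholtz field attains the minimum. The universe is taken to be a closed Friedmann universe with a cosmological constant $\Lambda>0$, and the holographic principle is assumed as a bound on Hilbert space dimension.

The closest earlier results concern overlapping qubits, whose operators nearly commute. Chao, Reichardt, Sutherland and Vidick~\cite{crsv} packed many such qubits into a small Hilbert space, using nearly orthogonal combinations of Majorana operators. They also showed that $n$ qubits need the full dimension $2^n$ if their commutators are below a constant times $1/n$. Cao \emph{et al.}~\cite{cao} obtained power-law upper bounds on overlaps in tensor network models of de Sitter space. Friedrich \emph{et al.}~\cite{friedrich} built a fermion field obeying an area bound for an entire box, and found a random anticommutator whose amplitude does not fall with distance. Recent work applies overlaps to black holes~\cite{cao26} and finds them in classical field dynamics~\cite{fgk}. Gravitational dressing also produces spacelike commutators~\cite{dg}. None of these results says how fast overlaps can fall with distance when the area bound holds.

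As the vacuum energy comes to dominate, the Hubble rate tends to $c\sqrt{\Lambda/3}$ and each observer's horizon radius tends to $R_F=\sqrt{3/\Lambda}$. At a fixed cosmic time, space is a three-sphere of radius $R$. Consider a ball $B$ given by $\chi<\chi_0\le\pi/2$, where $\chi$ is the angle from its center. Its boundary has area $4\pi\ell^2$, with $\ell=R\sin\chi_0$. For $\ell\le R_F$, the holographic principle~\cite{bousso} assigns it
\[
N=\frac{\pi\ell^2}{\delta^2\ln 2}
\]
bits, where $\delta=1.62\times10^{-33}$ cm. With the values used in Ref.~\cite{mongan}, the horizon has $R_F=1.7\times10^{28}$ cm and $N_F=5.2\times10^{122}$. Two points separated by an angle $\psi$ have proper distance $R\psi$ and angular-diameter distance $r=R\sin\psi$. These distances agree when the curvature is negligible.

Non-locality can be defined by what observers measure. Let the Hilbert space be finite dimensional, and let $\tau$ be the trace divided by the dimension. A $q$-valued \emph{probe}, $q\ge2$, consists of orthogonal projectors $E_j$, $j\in\mathbb Z_q$, that sum to one, and a unitary $U$ with
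\[
U^q=1,\qquad UE_jU^\dagger=E_{j+1}.
\]
The projectors form a meter. A \emph{kick} applies $U^b$ with $b$ drawn uniformly from $1,\dots,q-1$, so it always changes the reading of its own meter. Assign a probe to every point, in any measurable way. In a lattice theory, each point can be given the probe of its cell.

Start in the maximally mixed state, which is the state proposed for empty de Sitter space~\cite{clpw}. Read the meter at $y$, kick at $x$, and immediately read the meter at $y$ again. The reading changes with probability
\begin{equation}
p(x,y)=1-\frac1{q-1}\sum_{b=1}^{q-1}\sum_j\tau\big(E^y_jU_x^bE^y_jU_x^{-b}\big).
\label{p}
\end{equation}
This vanishes if the two probes commute. For $q=2$, $\sqrt p$ is half the normalized Hilbert--Schmidt norm of $[U_x,E^y_0-E^y_1]$.

Fermions are included. A Hermitian fermionic operator $\gamma$ with $\gamma^2=1$ gives the probe $E_{0,1}=(1\pm\gamma)/2$, $U=i\Pi\gamma$, where $\Pi$ is the fermion parity. Then $p=\tau(\{\gamma(x),\gamma(y)\}^2)/4$. The same $p$ results from the parity-even kick $i\alpha\gamma(x)$ and meter $i\beta\gamma(y)$, where $\alpha$ and $\beta$ are reference Majorana operators held by the two observers.

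Let $\mathcal A$ be the algebra generated by the kicks in $B$. The probes are said to \emph{obey the holographic bound in $B$} if
\begin{equation}
\dim\mathcal A\le4^N.
\label{holo}
\end{equation}
This holds whenever the kicks act on a space of dimension at most $2^N$. Nothing else is assumed about how they are built.

Label a point of $B$ in the direction $\mathbf n$ from the center by $\mathbf X=R\sin\chi\,\mathbf n$, and define the probability measure
\[
d\mu_\ell=\frac{d^3X}{\pi^2\ell^2\sqrt{\ell^2-|\mathbf X|^2}},\qquad|\mathbf X|<\ell.
\]
For a function $G$ of two points, put
\[
\langle G\rangle=\frac{\ell^2}{2}\iint\frac{G(x,y)}{r^2}\,d\mu_\ell(x)\,d\mu_\ell(y).
\]
It is shown below that $\langle1\rangle=1$. Finally, define the lengths
\[
a=\delta\sqrt{\frac{\ln q}{4\pi}},\qquad\rho_*=(a^2\ell)^{1/3}.
\]
The first result is the following.

\emph{Any probes that obey the holographic bound in $B$ satisfy}
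\begin{equation}
\langle r^2p\rangle\ge a^2,
\label{mean}
\end{equation}
\emph{and, for $0<\rho\le\rho_*/\sqrt3$,}
\begin{equation}
\sup_{\substack{x,y\in B\\ R\psi>\rho}}r^2p(x,y)\ge a^2\left(1-\frac{3\rho^2}{\rho_*^2}\right).
\label{tail}
\end{equation}

The derivation rests on an inequality that involves no geometry. \emph{Let $\mu$ be any probability measure on $q$-valued probes whose kicks lie in a unital algebra $\mathcal A$, and let $\bar p(y)=\int p(x,y)\,d\mu(x)$. Then}
\begin{equation}
\int\frac{\ln q}{\bar p(y)}\,d\mu(y)\le\ln\dim\mathcal A.
\label{info}
\end{equation}
For linear combinations of Majorana operators, this implies Welch's bound on the overlaps of unit vectors~\cite{welch}. Here it is needed for arbitrary operators. The idea of bounding dimension by stored information is familiar from random access codes~\cite{nayak}. The exact constant comes from integrating entropy production, in the manner of de Bruijn's identity~\cite{stam}.

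To prove (\ref{info}), define the channel for one random kick,
\[
\Phi(M)=\int\frac{d\mu(x)}{q-1}\sum_{b=1}^{q-1}U_x^bMU_x^{-b}.
\]
The kicks at each point are closed under inversion. So $\Phi$ is a self-adjoint contraction for the inner product $\tau(M^\dagger M')$, and $\Phi(1)=1$. Let $|\Omega\rangle$ be the maximally entangled state of the system and a copy, and put
\[
\sigma_t=e^{t(\Phi-1)}\big(|\Omega\rangle\langle\Omega|\big),
\]
with all kicks acting on the first factor. The auxiliary parameter $t$ is the mean number of kicks. Expanding the exponential shows that $\sigma_t$ is a mixture of vectors $(W\otimes1)|\Omega\rangle$ with $W\in\mathcal A$. Its entropy $S(t)$ therefore starts at zero and never exceeds $\ln\dim\mathcal A$.

For $t>0$, the support of $\sigma_t$ is spanned by the supports of all the $\Phi^n(|\Omega\rangle\langle\Omega|)$. It is independent of $t$ and contains the support of $\Phi(\sigma_t)$. Hence $S$ is differentiable, with $S'=-\mathrm{Tr}[(\Phi(\sigma_t)-\sigma_t)\ln\sigma_t]$. Unitaries preserve entropy, so
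\begin{equation}
S'(t)=\int\frac{d\mu(y)}{q-1}\sum_{b=1}^{q-1}D\big(U_y^b\sigma_tU_y^{-b}\,\big\|\,\sigma_t\big),
\label{prod}
\end{equation}
where $D$ is the relative entropy.

Fix $y$ and drop it from the notation. Measure $E_j$ on the system and the transposed projectors on the copy, and keep the difference $d\in\mathbb Z_q$ of the readings. In the state $\sigma_t$ its distribution is
\[
g_d=\sum_j\tau\big(E_j\,e^{t(\Phi-1)}(E_{j+d})\big).
\]
The kick $U^b$ shifts this distribution by $b$. A measurement cannot increase relative entropy~\cite{lindblad}, so the average over $b$ in (\ref{prod}) is at least
\[
\frac1{q-1}\sum_{d\ne e}g_e\ln\frac{g_e}{g_d}.
\]
This expression is convex and symmetric in the $g_d$. It does not increase if all $g_d$ with $d\ne0$ are replaced by their mean. Writing $g_0=[1+(q-1)C]/q$, it is therefore at least
\[
\varphi(C)=C\ln\frac{1+(q-1)C}{1-C},
\]
which is increasing for $0\le C\le1$, with $\varphi(1)=\infty$.

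The $E_j$ are unitarily equivalent, so $\tau(E_j)=1/q$. With $\hat E_j=E_j-1/q$,
\[
C(t)=\frac q{q-1}\sum_j\tau\big(\hat E_j\,e^{t(\Phi-1)}(\hat E_j)\big).
\]
Since $1-\Phi$ is self-adjoint and non-negative, and $C(0)=1$, the function $C(t)$ is a probability mixture of decaying exponentials. By (\ref{p}), their mean rate is
\[
\lambda=-C'(0)=\frac{q\,\bar p(y)}{q-1}.
\]
Jensen's inequality gives $C(t)\ge e^{-\lambda t}$. Substituting $s=e^{-\lambda t}$,
\begin{align*}
\int_0^\infty\varphi(C(t))\,dt&\ge\frac1\lambda\int_0^1\ln\frac{1+(q-1)s}{1-s}\,ds\\
&=\frac{q\ln q}{(q-1)\lambda}=\frac{\ln q}{\bar p(y)}.
\end{align*}
If $\lambda=0$, both sides are infinite. Integrating (\ref{prod}) over $t$ now proves (\ref{info}). Equality holds for $n$ independent $q$-level registers with equal weights, where $\bar p=1/n$ and $\dim\mathcal A=q^n$.

By convexity of $1/\bar p$, Eqs.~(\ref{holo}) and (\ref{info}) give
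\begin{equation}
\iint p\,d\mu\,d\mu\ge\frac{\ln q}{2N\ln2}=\frac{2a^2}{\ell^2}
\label{sum}
\end{equation}
for every probability measure $\mu$ on $B$. The choice $\mu=\mu_\ell$ gives (\ref{mean}), once the normalization of the brackets is checked.

In flat space, $\mu_\ell$ is the classical equilibrium measure for the kernel $1/r^2$~\cite{landkof}. Its density has the same integral along every chord, a property studied on curved balls in Ref.~\cite{ip}. The version needed here is elementary. With $dV$ the volume element of the unit three-sphere,
\[
d\mu_\ell=\frac{f\,dV}{\pi^2\sin^2\chi_0},\qquad f=\frac{\cos\chi}{\sqrt{\cos^2\chi-\cos^2\chi_0}}
\]
in $B$, and $f=0$ elsewhere. On a great circle with arc length $s$ and closest approach $\chi_1<\chi_0$ to the center, $\cos\chi=\cos\chi_1\cos s$. The substitution $u=\cos\chi_1\sin s$ gives
\[
\oint f\,ds=\int\frac{du}{\sqrt{\cos^2\chi_1-\cos^2\chi_0-u^2}}=\pi.
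\]
Great circles that miss $B$ give zero. In polar coordinates about any point $x$, $dV=\sin^2\psi\,d\psi\,d^2n$, and opposite directions $\pm\mathbf n$ make up one great circle. So $\int f\,dV/\sin^2\psi\le2\pi^2$, or
\begin{equation}
\int\frac{d\mu_\ell(y)}{r^2}\le\frac2{\ell^2},
\label{pot}
\end{equation}
with equality for $x\in B$. This proves $\langle1\rangle=1$.

To obtain (\ref{tail}), put $\theta=\rho^2/\rho_*^2\le1/3$. Let $\mu$ be the uniform average of the concentric measures $\mu_{\ell'}$ over $(1-\theta)\ell\le\ell'\le\ell$. By (\ref{pot}),
\[
\iint\frac{d\mu\,d\mu}{r^2}\le\frac2{(1-\theta)^2\ell^2}.
\]
Now $\ell'^2-|\mathbf X|^2\ge\ell'(\ell'-|\mathbf X|)$, and the integral of $(\ell'-|\mathbf X|)^{-1/2}$ over an interval of length at most $\theta\ell$ is at most $2\sqrt{\theta\ell}$. The density of $\mu$ with respect to $d^3X$ is therefore at most
\[
\frac{2}{\pi^2\theta^{1/2}(1-\theta)^{5/2}\ell^3}.
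\]
The map $x\mapsto\mathbf X$ is an orthogonal projection and does not increase distances. So pairs with $R\psi\le\rho$ have total weight at most $4\pi\rho^3/3$ times this density bound. Use $p\le1$ for those pairs and $p\le A^2/r^2$ for the others, where $A^2$ is the left side of (\ref{tail}). Equation~(\ref{sum}) becomes
\[
A^2\ge(1-\theta)^2a^2-\frac{4\rho^3}{3\pi\ell\sqrt{\theta(1-\theta)}}.
\]
Since $4/(3\pi\sqrt{1-\theta})<1$ and $\rho^3=a^2\ell\,\theta^{3/2}$, the right side is at least $a^2(1-3\theta)$. This proves (\ref{tail}).

For $q=2$ and $\ell=R_F$, the two lengths are $a=3.8\times10^{-34}$ cm and $\rho_*=1.4\times10^{-13}$ cm. A theory obeying (\ref{holo}) thus cannot be exactly local at any resolution much finer than a proton. The scale $\rho_*$ cannot be raised by more than a constant factor. Dividing $B$ into about $2N$ cells of diameter of order $\rho_*$, each with its own Majorana operator, makes $p$ vanish beyond one cell. The same length $(\delta^2\ell)^{1/3}$ occurs in estimates of distance uncertainty~\cite{ng}.

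As $\Lambda\to0$ with $\ell=R_F$, $\rho_*$ grows without bound. Equation~(\ref{tail}) then excludes any decay of $p$ faster than the inverse square of distance that holds uniformly in $\Lambda$. Equation~(\ref{sum}) also says that the root-mean-square overlap within the horizon is at least $\sqrt{\ln2/2\pi}\;\delta/R_F$ for $q=2$. The factor $\delta/R_F$ is Wesson's mass quantum $\hbar/cR_F$~\cite{wesson}, used in Ref.~\cite{mongan}, measured in Planck masses.

It remains to show that the bound can be reached. From now on $q=2$. The solutions of $-\nabla^2Q=(\nu^2-1)Q$ on the unit three-sphere, for a positive integer $\nu$, have a real orthonormal basis
\[
Q_{lm}=G_l(\chi)Y_{lm}(\mathbf n),\qquad0\le l<\nu,\quad|m|\le l.
\]
The wavefunctions $\cos\Theta_i\sin\chi$ of Ref.~\cite{mongan} have $\nu=2$ and $l=1$. They span only three dimensions, however many pixels $i$ there are. The construction below uses the whole eigenspace at a wavenumber $k=\nu/R$ of Planck size. It combines the Majorana representation of Ref.~\cite{crsv} with the fact, known in scattering theory~\cite{bucci}, that the number of effective modes of a monochromatic field scales with area.

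Take $\nu^2$ Majorana operators $\gamma_{lm}$, mutually anticommuting and each squaring to one, and define
\[
\gamma(x)=\sum_{lm}v_{lm}(x)\gamma_{lm},\qquad v_{lm}=\frac{\sqrt2\,\pi}{\nu}Q_{lm}.
\]
The addition theorem on the three-sphere states that
\[
v(x)\cdot v(y)=K(\psi)=\frac{\sin\nu\psi}{\nu\sin\psi}.
\]
So $\gamma(x)^2=1$, $\{\gamma(x),\gamma(y)\}=2K$, and
\begin{equation}
p=K^2=\frac{\sin^2\nu\psi}{k^2r^2}.
\label{helm}
\end{equation}
At sites much farther apart than $1/k$, and not nearly antipodal, the field behaves as a set of almost independent fermions.

The field on the horizon determines the field everywhere. The $Y_{lm}$ components of $\gamma$ and of its normal derivative at $\chi=\chi_0$ are proportional to $G_l(\chi_0)\gamma_{lm}$ and $G_l'(\chi_0)\gamma_{lm}$. These cannot both vanish, because $G_l$ is a nonzero solution of a second-order linear equation that is regular at $\chi_0$. A kick at $x$ changes the horizon operators and the distant field together:
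\begin{align*}
\gamma_{lm}&\to\gamma_{lm}-2v_{lm}(x)\gamma(x),\\
\gamma(y)&\to\gamma(y)-2K(\psi)\gamma(x).
\end{align*}
This is an explicit form of the mechanism proposed in Ref.~\cite{mongan}. The second result says that it is optimal.

\emph{Let $\kappa=\delta^{-1}\sqrt{2\pi/\ln2}$, and choose $\nu$ so that $\kappa=(1+2\eta)k$ with $0<\eta\le1$. Let $B$ be any ball, with any center, for which $z=k\ell\ge1$ and}
\[
\epsilon=3z^{1/4}\exp\big(-\tfrac12z\eta^{3/2}\big)<1.
\]
\emph{Throughout $B$, the field $\gamma$ is within $\epsilon$ in operator norm of a field $\tilde\gamma$ whose probes obey the holographic bound in $B$ and satisfy}
\begin{equation}
\langle r^2\tilde p\rangle\le Fa^2,\qquad r^2\tilde p(x,y)\le2Fa^2,
\label{upper}
\end{equation}
\emph{where $F=(1+2\eta)^2(1+4z\epsilon)^2$.}

The first step is to show that the untruncated field has
\begin{equation}
\langle r^2p\rangle\le\frac1{2k^2}.
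\label{half}
\end{equation}
By (\ref{helm}), $\langle r^2p\rangle=(1-\langle\cos2\nu\psi\rangle)/2k^2$. In polar coordinates, $\langle\cos2\nu\psi\rangle$ is a positive multiple of the integral of
\[
f(x(0))\oint f(x(s))\cos2\nu s\;ds
\]
over all starting points and directions of great circles $x(s)$. The measure on starting points and directions is invariant under sliding along the circle. Averaging over that motion replaces the integrand by
\[
\frac1{2\pi}\left|\oint f(x(s))\,e^{2i\nu s}\,ds\right|^2\ge0,
\]
which proves (\ref{half}).

The second step is to count the modes that reach $B$. A rotation of the three-sphere only mixes the $\gamma_{lm}$ orthogonally, so $\chi$ may be measured from the center of $B$. Let $L$ be the least even integer with $L\ge(1+\eta)z$. The hypotheses imply $\eta z\ge z\eta^{3/2}>2\ln3>2$. Hence
\[
L\le(1+2\eta)z=\kappa\ell,\qquad L^2\le\kappa^2\ell^2=2N.
\]
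Put $w_l=\sum_mv_{lm}(x)^2$, which depends only on $\chi$. For two points at the same $\chi$, with directions an angle $\Theta$ apart, the addition theorem for the $Y_{lm}$ gives
\[
\sum_lw_lP_l(\cos\Theta)=\frac1\nu\sum_{j=0}^{\nu-1}\cos[(\nu-1-2j)\psi],
\]
where the right side is $K(\psi)$ and $\cos\psi=1+\sin^2\chi\,(\cos\Theta-1)$. Both sides are polynomials in $\cos\Theta$, so the identity holds at $\cos\Theta=\cosh2u$ with $u>0$. There $\cos\psi=\cosh2\zeta$, with $\sinh\zeta=\sin\chi\sinh u$. For $\chi\le\chi_0$ it follows that
\[
\sum_lw_lP_l(\cosh2u)\le e^{2\nu\zeta}\le e^{2z\sinh u}.
\]

At arguments above one, the Legendre polynomials are positive and increase with $l$, by their three-term recurrence. They also have the expansion~\cite{szego}
\[
P_l(\cosh2u)=\sum_{j=0}^l\beta_j\beta_{l-j}\,e^{2(l-2j)u},\quad\beta_j=4^{-j}\binom{2j}j.
\]
Keeping $j=0$ and using $\beta_L\ge1/(2\sqrt L)$ gives
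\[
T=\sum_{l\ge L}w_l\le2\sqrt L\,e^{2z\sinh u-2Lu}.
\]
Choose $u=\sqrt\eta\le1$. Then $\sinh u\le u+u^3/5$ and $Lu\ge z(u+u^3)$, so the exponent is at most $-z\eta^{3/2}$. Since $L\le3z$, this gives $2T\le\epsilon^2$.

Define $\tilde v(x)$ by deleting the components with $l\ge L$ and normalizing, and let $\tilde\gamma=\sum\tilde v_{lm}\gamma_{lm}$. Then
\[
\|\tilde\gamma-\gamma\|^2=|\tilde v-v|^2=2-2\sqrt{1-T}\le\epsilon^2.
\]
The kicks $i\Pi\tilde\gamma(x)$ lie in the algebra generated by at most $L^2$ anticommuting operators $i\Pi\gamma_{lm}$, each squaring to one. Its dimension is at most $2^{L^2}\le4^N$, so (\ref{holo}) holds. In fact $\tilde\gamma$ can be represented on $L^2/2\le N$ qubits, at most one for each pixel of area $4\delta^2\ln2$ on the boundary.

Finally, $\sqrt{\tilde p}=|\tilde v(x)\cdot\tilde v(y)|\le\sqrt p+2\epsilon$. The triangle inequality, with (\ref{helm}), (\ref{half}) and $r\le2\ell$ in $B$, gives
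\[
\langle r^2\tilde p\rangle^{1/2}\le\frac{1+2z\epsilon}{\sqrt2\,k},\qquad r\sqrt{\tilde p}\le\frac{1+4z\epsilon}{k}.
\]
Because $1/k=\sqrt2\,(1+2\eta)a$, this proves (\ref{upper}).

The factor $F$ tends to one when $\eta\to0$ and $z\eta^{3/2}/\ln z\to\infty$. So the constant in (\ref{mean}) is optimal for $q=2$, and the constant in (\ref{tail}) is optimal to within a factor of two. The approach is very close in our universe. With $\eta$ between $10^{-10}$ and $2\times10^{-10}$, one field has $F-1<10^{-9}$ for every ball with $\ell$ between $10^{-14}$ cm and $R_F$. The same field therefore serves for the horizon and for the smaller spheres around each observer. When $B$ is a hemisphere and $\kappa R$ is an even integer, taking $\nu=\kappa R$ requires no truncation, and (\ref{mean}) is an exact equality.

These results concern operators at one cosmic time. The Helmholtz field is not supplied with a Hamiltonian or with Lorentz symmetry. The lower bound refers to the maximally mixed state, and it allows locality to be far more accurate on special subspaces, as in non-isometric codes~\cite{akers}. Nor is it an explanation of Bell correlations, which require no disturbance at all. What has been established is the instantaneous influence anticipated in Ref.~\cite{mongan}. If the holographic bound limits the Hilbert space and degrees of freedom are resolved well below $\rho_*$, that influence must extend beyond the resolution scale, and its smallest possible amplitude is of order the Planck length divided by the distance.

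\end{document}
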